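\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\Conf}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mcg}{\operatorname{Mod}}
\newcommand{\im}{\operatorname{Im}}

\title[Shortest pentagons]{Shortest pentagons and the dynamics of six half-turns in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the sextuples of half-turns of the hyperbolic plane whose product is trivial. March\'e and Wolff proved that, in the non-Fuchsian component of this space, every non-pinched orbit of the mapping class group accumulates at the singular point, and that the action is ergodic. We give short elementary proofs of both theorems. A sextuple in this component is encoded by a pentagon of signed area zero, and a pentagon which cannot be shortened by cutting and pasting is either embedded, which is impossible here, or pinched. Ergodicity then comes from a linear computation at the singular point.
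\end{abstract}

\maketitle

\section{Introduction and statements}

\subsection{A dynamical system on six points}

For $x\in\HH$, let $s_x\in\PSL$ be the half-turn about $x$. When points $x_i$ are given we write $s_i$ for $s_{x_i}$. A \emph{configuration} is an element of
\[
\Conf=\{(x_1,\ldots,x_6)\in(\HH)^6 \mid s_6\cdots s_1=1\},
\]
and we put $X=\Conf/\PSL$. The \emph{leapfrog moves}
\[
L_i\colon (x_i,x_{i+1})\longmapsto(x_{i+1},s_{i+1}x_i),\qquad i\in\Z/6\Z,
\]
which leave the other four points in place, generate a group $\M$ acting on $\Conf$ and on $X$.

Call a configuration \emph{paired} if it has the form $(a,a,b,b,c,c)$, and \emph{pinched} if its orbit contains a paired one. It is \emph{aligned} if its points lie on one geodesic, and \emph{singular} if they all coincide. Let $X_0$ be the connected component of the singular class in $X$. Away from that class $X_0$ is a manifold, so it has a Lebesgue measure class. The purpose of this article is to give new proofs of the two main results of J.~March\'e and M.~Wolff in \cite{MW19}.

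\begin{theorem}\label{thm:orbit}
If $[z]\in X_0$ is not pinched, then there are elements $\gamma_n\in\M$ such that $[\gamma_nz]$ tends to the singular class. They can be found by a geometric algorithm.
\end{theorem}

\begin{theorem}\label{thm:ergodic}
The action of $\M$ on $X_0$ is ergodic.
\end{theorem}

\subsection{Characters in genus two}\label{sec:genus2}

Let $\Sigma$ be a closed oriented surface of genus two, $\Gamma$ its fundamental group, and $X^\times(\Gamma)$ the $6$-manifold of conjugacy classes of non-elementary representations $\Gamma\to\PSL$. The Euler class takes values between $-2$ and $2$. By W.~Goldman \cite{Goldman88}, each non-zero value defines a connected set, and the values $\pm2$ characterise the faithful and discrete representations.

An earlier article of March\'e and Wolff \cite[Proposition 1.1, Theorems 1.4 and 1.5]{MW16} shows the following. The classes of Euler class $0$ form two disjoint invariant open sets $X_0^+(\Gamma)$ and $X_0^-(\Gamma)$. The first consists of those fixed by the hyperelliptic involution, and the second is connected. On $X_0^-(\Gamma)$, and on each of the components of Euler class $\pm1$, the group $\mcg(\Sigma)$ acts ergodically, and every representation sends some essential simple closed curve to a non-hyperbolic element.

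Theorems \ref{thm:orbit} and \ref{thm:ergodic} deal with the remaining set $X_0^+(\Gamma)$. As in \cite{MW19}, they complete the answers in genus two to a question of B.~Bowditch \cite[Question C]{Bowditch} and to a conjecture of Goldman.

\begin{theorem}\label{thm:bowditch}
A representation $\Gamma\to\PSL$ for which all essential simple closed curves are hyperbolic is faithful and discrete.
\end{theorem}

\begin{theorem}\label{thm:goldman}
On every component of $X^\times(\Gamma)$ whose Euler class is not $\pm2$, the action of $\mcg(\Sigma)$ is ergodic.
\end{theorem}

These questions have recently been studied in higher genus; see \cite{BFS,DT,Lin,Wan}. The closest of these works is that of Y.~Lin \cite{Lin}, who uses harmonic maps and surgeries to answer Bowditch's question in Euler class $0$ in every genus. He deduces ergodicity in Euler class $0$ for genus at least three. That deduction does not apply in genus two, and we know of no proof of Theorems \ref{thm:orbit} and \ref{thm:ergodic} other than the original one.

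\subsection{Outline of the proofs}

In \cite{MW19}, Theorem \ref{thm:orbit} is obtained by sorting configurations into geometric types and estimating the effect of a separate procedure on each type. We replace this by one minimisation. Five of the six points are the midpoints of the sides of a pentagon, whose signed area vanishes on $X_0$. Such polygons and their area were used by S.~Anan'in and E.~Bento Gon\c{c}alves \cite{AB}.

Our main observation is that, if no move shortens the pentagon, then no vertex lies inside a disc having a side as diameter. This is the condition defining Gabriel graphs \cite{GS}, which are known to be planar \cite{MS}. An embedded pentagon has non-zero area, so ours must degenerate, and it turns out to be pinched. The contradiction is similar in spirit to the one in \cite{Lin}, where a branched developing map is ruled out by the Euler class. To go from a pinched limit to the singular class, we use high powers of a twist whose angle is close to $\pi$. This device comes from \cite{MW19}; we apply it only in the limit, where it needs no estimates.

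For Theorem \ref{thm:ergodic} we keep the plan of \cite{MW19}, which builds on \cite{GX,FM}: an invariant function is invariant under certain periodic flows, and one studies these flows and their brackets near the singular point. A Hermitian form of signature $(2,2)$ appears there, as it does in \cite{MW19}. In pentagon coordinates we find that the linear parts of six flows generate the Lie algebra of its unitary group, and Witt's theorem finishes the argument. We need neither symplectic structures on character varieties, nor group cohomology, nor the Lagrangian Grassmannian. No result of \cite{MW19} is used, and those of \cite{MW16} serve only for Theorems \ref{thm:bowditch} and \ref{thm:goldman}.

\subsection{Organisation of the article}

Section \ref{sec:conf} introduces the pentagon. Theorem \ref{thm:orbit} is proved in Section \ref{sec:short}. Section \ref{sec:local} contains the computation at the singular point, and Section \ref{sec:dyn} the proofs of the other three theorems.

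\section{Configurations and pentagons}\label{sec:conf}

In this section we collect a few facts about the moves, attach a pentagon to each configuration, and recall the link with genus two.

\subsection{The moves}\label{sec:moves}

If $x\neq y$, then $s_ys_x$ is a non-trivial translation along the line $(xy)$. Comparing axes gives:
\begin{equation}\label{eq:axis}
\text{if $x\ne y$ and $s_ys_x=s_{y'}s_{x'}$, then $x'$ and $y'$ lie on $(xy)$.}
\end{equation}
The move $L_i$ slides $x_i$ and $x_{i+1}$ along their line by their mutual distance. The sliding can be done continuously in $\Conf$, so $\M$ preserves each connected component of $\Conf$. It also preserves the set of aligned configurations.

Note that $L_i$ carries $x_{i+1}$ unchanged one place to the left, and that $L_i^{-1}\colon(x_i,x_{i+1})\mapsto(s_ix_{i+1},x_i)$ carries $x_i$ unchanged one place to the right. Composing from right to left, $C=L_5\cdots L_1$ is the cyclic shift $(x_1,\ldots,x_6)\mapsto(x_2,\ldots,x_6,x_1)$. Throughout the article we put
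\[
g=s_3s_2s_1,\qquad \tau=(L_2L_1)^3 .
\]
The move $L_2L_1$ sends $(x_1,x_2,x_3)$ to $(x_2,x_3,gx_1)$ and does not change $g$. Hence
\begin{equation}\label{eq:tau}
\tau^k(x_1,\ldots,x_6)=(g^kx_1,g^kx_2,g^kx_3,x_4,x_5,x_6).
\end{equation}

Varying $x_i$ multiplies $s_6\cdots s_1$ on the left by the translations along lines through $s_6\cdots s_{i+1}x_i$, which fill a plane in the Lie algebra. The planes for $i$ and $i+1$ differ when $x_i\neq x_{i+1}$. So the non-singular configurations form an analytic $9$-manifold, on which $\PSL$ acts freely and properly. The paired configurations have dimension $6$ and $\M$ is countable, so the pinched ones form a null set.

\subsection{The pentagon of a configuration}\label{sec:pentagon}

A \emph{polygon} is a closed chain of geodesic segments $[p_{i-1},p_i]$, $1\le i\le n$, with $p_n=p_0$. Its sides may cross, overlap or have length zero. Its \emph{area} $A$ is the integral of the area form over any $2$-chain that it bounds. An embedded polygon has $A\ne0$.

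\begin{lemma}\label{lem:area}
Let $x_i$ be the midpoint of the side $[p_{i-1},p_i]$ of a polygon. Then $s_n\cdots s_1$ is the rotation about $p_0$ of angle $n\pi-A$.
\end{lemma}

\begin{proof}
The half-turn $s_i$ sends $p_{i-1}$ to $p_i$, and its differential at $p_{i-1}$ is minus the parallel transport along the side. By the Gauss--Bonnet formula, parallel transport around the polygon is the rotation of angle $-A$.
\end{proof}

Given $z\in\Conf$, put
\[
p_0=x_6,\qquad p_i=s_ip_{i-1}\quad(1\le i\le5).
\]
Since $s_5\cdots s_1=s_6$, we have $p_5=p_0$. We obtain a pentagon whose midpoints are $x_1,\ldots,x_5$. By Lemma \ref{lem:area}, this identifies $\Conf$ with the space of pentagons whose area lies in $2\pi\Z$. In particular $A$ is locally constant on $\Conf$, and
\[
Z=\{z\in\Conf\mid A=0\}
\]
is a closed $\M$-invariant set containing the preimage of $X_0$. We will see in Section~\ref{sec:proof1} that $Z/\PSL=X_0$.

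\subsection{Configurations as representations}\label{sec:dictionary}

This paragraph is needed only for Theorems \ref{thm:bowditch} and \ref{thm:goldman}. The quotient of $\Sigma$ by the hyperelliptic involution has orbifold group $\Gamma_o=\langle c_1,\ldots,c_6\mid c_i^2,\ c_6\cdots c_1\rangle$. The group $\Gamma$ is its subgroup of even words, on which the involution acts as conjugation by $c_1$. The elements $c_2c_1$ and $(c_3c_2c_1)^2$ represent essential simple closed curves, and the moves $L_i$ are induced by Dehn twists of $\Sigma$. A configuration defines a representation $c_i\mapsto s_i$, which is elementary exactly when the configuration is aligned.

\begin{lemma}\label{lem:dictionary}
Restriction to $\Gamma$ maps the non-aligned classes of $Z/\PSL$ onto $X_0^+(\Gamma)$.
\end{lemma}

\begin{proof}
A non-elementary representation of $\Gamma$ has trivial centraliser. It therefore extends to a representation $\rho$ of $\Gamma_o$ if and only if its class is fixed by the involution. Each $\rho(c_i)$ is then a half-turn or the identity. At least five are half-turns, for otherwise their centres would be aligned by \eqref{eq:axis}.

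Choose $p_0\in\HH$ and put $p_i=\rho(c_i)p_{i-1}$. This polygon is the image, under an equivariant map, of the boundary of a fundamental hexagon for $\Gamma_o$. Two such hexagons make a fundamental domain for $\Gamma$, so the Euler class is $\pm2A/2\pi$. If exactly five of the $\rho(c_i)$ are half-turns, it is odd by Lemma \ref{lem:area}. If all six are, take $p_0=x_6$: the Euler class vanishes if and only if the configuration is in $Z$.
\end{proof}

\section{Shortening the pentagon}\label{sec:short}

We first show that every orbit in $Z$ accumulates at a paired configuration. We then bring the three pairs together.

\subsection{Cutting and pasting}

Write $\ell(z)$ for the perimeter of the pentagon of $z$. Choose a side $[p_{i-1},p_i]$ and a vertex $p_j$, with $1\le i\le5$ and $0\le j\le 5$. Cut the pentagon along $[x_i,p_j]$, and turn one of the two pieces by $s_i$. The new list of vertices is
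\[
\begin{array}{ll}
p_0,\ldots,p_j,\ s_ip_j,\ldots,s_ip_{i-1}=p_i,\ldots,p_5 &\quad\text{if } j<i,\\[2pt]
p_0,\ldots,p_{i-1}=s_ip_i,\ldots,s_ip_j,\ p_j,\ldots,p_5 &\quad\text{if } j\ge i.
\end{array}
\]
Looking at the midpoints, we see that this operation is $L_{j+1}\cdots L_{i-1}$ in the first case and $L_{j-1}^{-1}\cdots L_i^{-1}$ in the second. It takes at most four moves. It replaces the chosen side by $[p_j,s_ip_j]$ and preserves the other lengths, so it changes $\ell$ by
\[
2d(x_i,p_j)-2d(x_i,p_i).
\]
If none of these operations decreases $\ell$, the pentagon therefore has the following property.
\begin{itemize}
\item[(G)] No vertex lies in an open disc having a side as diameter.
\end{itemize}

\begin{lemma}\label{lem:gabriel}
A polygon with at least three sides which satisfies \textup{(G)}, and has pairwise distinct vertices and pairwise distinct midpoints, is embedded.
\end{lemma}

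\begin{proof}
By (G), no vertex is interior to a side. So if the polygon is not embedded, two sides have a common interior point $y$. Let $x,x'$ be their midpoints and $q,q'$ their respective endpoints nearest to $y$, labelled so that $d(q',y)\le d(q,y)$. By (G),
\[
d(q,x)\le d(q',x)\le d(q',y)+d(y,x)\le d(q,y)+d(y,x)=d(q,x).
\]
Equality holds throughout. Thus $d(q',y)=d(q,y)$, and the two sides play symmetric roles. As $x\neq x'$, we may assume that $y\neq x$. Equality also gives $y\in[q',x]$, so both sides lie on the line $(xy)$. They overlap, and neither has an endpoint in the interior of the other. Hence they coincide, which contradicts $x\ne x'$.
\end{proof}

A \emph{short word} is a product of at most eleven factors among $L_1^{\pm1},\ldots,L_4^{\pm1}$. There are finitely many short words, and they all fix $x_6$.

\begin{proposition}\label{prop:minimal}
Let $w\in Z$. If no short word decreases $\ell(w)$, then some short word sends $w$ to a paired configuration.
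\end{proposition}

\begin{proof}
The pentagon of $w$ satisfies (G). We claim that two of its midpoints coincide. Suppose not, and delete the sides of length zero; at least one side remains. A polygon cannot consist of a single side of positive length, and in a polygon with two sides the midpoints coincide. So at least three sides remain. The remaining vertices are distinct, since a repeated vertex would cut off a polygon with at most two sides. By Lemma \ref{lem:gabriel} the polygon is embedded, which contradicts $A=0$.

Let then $x_i=x_j$ with $i<j\le 5$. By (G), the two corresponding sides have equal lengths. Cutting along $[x_i,p_{j-1}]$ thus preserves $\ell$. It takes at most three moves and carries $x_i$ next to $x_j$. The new pentagon cannot be shortened by four more moves, so it also satisfies (G).

Two consecutive sides of this pentagon have the same midpoint, so they go out and back along one segment. The other three sides form a triangle of area zero, whose vertices are collinear. By (G) none of them lies strictly between the other two. Hence one side of the triangle has length zero.

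Two moves transform $(x,y,y)$ into $(y,y,x)$. So at most six moves bring the two equal midpoints to the first two places, without changing the triangle. We now have $x_1=x_2$, and $x_m=p_m$ for some $m\in\{3,4,5\}$. The word $L_4\cdots L_m$, of length at most two, puts $s_5\cdots s_{m+1}x_m=p_5=x_6$ in the fifth place. Then $x_1=x_2$ and $x_5=x_6$, and the relation forces $x_3=x_4$.
\end{proof}

\subsection{Turning a pair}

Let $K$ be the closure in $\Conf$ of the orbit of a configuration $z$. It is $\M$-invariant. If $z$ is not pinched, then at most one of the equalities
\begin{equation}\label{eq:pairs}
x_1=x_2,\qquad x_3=x_4,\qquad x_5=x_6
\end{equation}
holds at any point of its orbit, since two of them imply the third.

\begin{lemma}\label{lem:turn}
Suppose that $z$ is neither pinched nor aligned, and that $K$ contains $(a,a,b,b,c,c)$. Then $K$ contains $(Ra,Ra,b,b,c,c)$ for every rotation $R$ about $b$.
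\end{lemma}

\begin{proof}
Take a sequence in the orbit of $z$ converging to $(a,a,b,b,c,c)$. Along it $g$ tends to $s_b$, so $g$ is eventually a rotation whose centre tends to $b$ and whose angle tends to $\pi$. By \eqref{eq:axis}, this angle differs from $\pi$ unless $x_1,x_2,x_3$ are collinear. We first arrange that they are not. For this we may apply $L_3$, $\tau^2$ and the conjugates of $\tau^2$ by powers of $C^2$ to the terms of the sequence. These maps fix every paired configuration, so the limit does not change.

Suppose that one of the equalities \eqref{eq:pairs} holds, say $x_3=x_4$; the other cases follow by shifting. By \eqref{eq:axis}, the points $x_1,x_2,x_5,x_6$ lie on a line, and this line misses $x_3$ because $z$ is not aligned. So $g^2$ is a non-trivial rotation. Its centre is not $x_3$, because $s_2s_1$ has no fixed point. After applying $\tau^2$, none of the equalities \eqref{eq:pairs} holds.

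Now $x_3$ and $x_4$ cannot both lie on $(x_1x_2)$. Otherwise $s_5s_6=s_4s_3s_2s_1$ would be a non-trivial translation along this line, and $z$ would be aligned. After applying $L_3$ if necessary, $x_3$ is not on $(x_1x_2)$.

The angle of $g^2$ is now non-zero and tends to $0$. We can therefore choose exponents $k$, making at most one full turn, such that $g^{2k}$ tends to $R$. We conclude by applying $\tau^{2k}$ and using \eqref{eq:tau}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}\label{sec:proof1}

Let $z\in Z$. Put $z_0=z$, and let $z_{n+1}$ be an image of $z_n$ of least perimeter under a short word, the empty word being allowed. All the points stay within distance $\ell(z)$ of the fixed point $x_6$. So a subsequence converges to some $w\in Z$, and $\ell(w)=\inf\ell(z_n)$. A short word decreasing $\ell(w)$ would, by continuity, give $\ell(z_{n+1})<\ell(w)$ for some $n$. Hence Proposition \ref{prop:minimal} applies: there is a short word $\beta$ such that, along the subsequence,
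\[
\beta z_n\longrightarrow(a,a,b,b,c,c).
\]
The component of $z$ in $\Conf$ is closed and invariant, so it contains this limit. The paired configurations form a connected set containing the singular ones. This proves that $Z/\PSL=X_0$.

Assume now that $z$ is not pinched. We must find configurations of arbitrarily small diameter in its orbit, or equivalently in $K$.

If $z$ is aligned, at least two of the three pairs of $\beta z_n$ have positive length. Powers of $L_1$, $L_3$, $L_5$ slide each of these two pairs to within its own length of the remaining pair. The lengths of the pairs tend to $0$, and so does the diameter.

If $z$ is not aligned, Lemma \ref{lem:turn} and the shift $C^2$ allow us, without leaving $K$, to keep any two side lengths of the triangle $abc$ and to give the third any value permitted by the triangle inequality. Let $d_1\le d_2\le d$ be these lengths, so that $d_2\ge d/2$. The three steps
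\[
(d_1,d_2,d)\to(\tfrac d2,d_2,d)\to(\tfrac d2,\tfrac d2,d)\to(\tfrac d2,\tfrac d2,0)
\]
halve the diameter, and they can be repeated indefinitely.

Finally, the construction is an algorithm in the sense of \cite{MW19}, that is, it uses ruler and compass constructions and comparisons. Indeed, the only choices which depend on a limit are made from finite lists, and we can try them all. Call a \emph{turn} a power of $C^2$, followed by the optional preparatory moves of Lemma~\ref{lem:turn}, and then by $\tau^{2k}$, where $g^2$ is a non-trivial rotation and $g^{2k}$ makes at most one full turn. A configuration admits finitely many turns. At stage $n$, apply to $z_n$ in all possible ways a short word followed by at most $n$ turns, or by the two slides if $z$ is aligned. Let $\gamma_nz$ be the configuration of least diameter found so far. We have shown that this diameter tends to $0$. \qed

\section{Near the singular configuration}\label{sec:local}

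In this section we define six periodic flows near the singular configuration, and we show that together with their brackets they span all directions.

\subsection{Pentagon coordinates}

We use the Poincar\'e disc $\D$ and normalise $p_0=x_6=0$. A pentagon is then a point $p=(p_1,\ldots,p_4)\in\D^4$. The space $X_0$ is the quotient of
\[
Y=\{p\in\D^4\mid A(p)=0\}
\]
by the rotations about $0$. The $7$-manifold $Y\setminus\{0\}$ is a circle bundle over the non-singular part of $X_0$. Adding the areas of three triangles, we get
\[
A(p)=2\sum_{j=1}^3\arg(1-p_j\overline{p_{j+1}})=Q(p)+O(|p|^4),\qquad
Q(p)=2\sum_{j=1}^3\im(\overline{p_j}\,p_{j+1}).
\]
For $u,v\in\R^4$ we have $Q(u+\ii v)=\omega(u,v)$, where $\omega(u,v)=2\sum_{j=1}^3(u_jv_{j+1}-u_{j+1}v_j)$ is a non-degenerate skew form. So $Q$ is a Hermitian form of signature $(2,2)$. By the Morse lemma, $0$ has arbitrarily small open neighbourhoods $W$ in $Y$ such that
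\[
W\setminus\{0\}\simeq S^3\times S^3\times(0,1).
\]
We call them \emph{Morse neighbourhoods}. What matters is that $W\setminus\{0\}$ is connected.

The Lie algebra of the unitary group of $Q$ is $\mathfrak u=\mathfrak{sp}(\omega)\oplus\ii\mathfrak b$, where $\mathfrak b$ is the space of real matrices $B$ with $\omega(Bu,v)=\omega(u,Bv)$. The map $B\mapsto\omega(B\,\cdot,\cdot)$ identifies $\mathfrak b$ with the $6$-dimensional space of skew forms on $\R^4$.

\subsection{The twist flows}

On the open set of pentagons for which $g$ is elliptic, let $\theta\in(0,2\pi)$ be the angle of $g$, and let $R_t$ be the rotation of angle $t$ with the same centre. Keeping $p_0=0$, define a $2\pi$-periodic flow in terms of the midpoints by
\[
\Phi^t(x_1,\ldots,x_5)=(R_tx_1,R_tx_2,R_tx_3,x_4,x_5).
\]
It preserves $g$, and \eqref{eq:tau} reads $\tau(p)=\Phi^{\theta(p)}(p)$. The moves $L_1,\ldots,L_4$ also act on all of $\D^4$ through the midpoints. These maps and the flow preserve $s_5\cdots s_1$ and fix $p=0$. By Lemma \ref{lem:area} and continuity, they preserve $A$.

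Let $V$ be the vector field generating $\Phi^t$. For $2\le j<k\le5$, choose a word $\beta_{jk}$ in $L_2,L_3,L_4$ which carries $x_j$ and $x_k$ unchanged to the second and third places, and put $V_{jk}=\beta_{jk}^*V$. These six vector fields are defined near $0$, vanish at $0$, and preserve $A$.

\begin{proposition}\label{prop:span}
At every point of $Y\setminus\{0\}$ close enough to $0$, the fields $V_{jk}$ and their pairwise brackets span the tangent space of $Y$.
\end{proposition}

\begin{proof}
We compute linear parts at $0$. To first order $s_x(y)=2x-y$. So the midpoints become the real linear forms $x_j=(p_{j-1}+p_j)/2$, the moves become real linear maps, and the centre of $g$ becomes $x_1-x_2+x_3$. The linear part of $V$ is thus
\[
\dot x_j=\ii\bigl(x_j-(x_1-x_2+x_3)\bigr)\quad(j\le3),\qquad \dot x_4=\dot x_5=0 .
\]
It has the form $\ii B$, where $B$ is a real matrix with kernel $\{x_1=x_2=x_3\}$. Consequently the linear part of $V_{jk}$ is $\ii B_{jk}$, where $B_{jk}$ is real with kernel $\{x_1=x_j=x_k\}$.

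Since $V_{jk}$ preserves $A$, its linear part preserves $Q$, and so $B_{jk}\in\mathfrak b$. The skew form $\omega(B_{jk}\,\cdot,\cdot)$ has the same kernel as $B_{jk}$. It is therefore a non-zero multiple of $(x_j-x_1)\wedge(x_k-x_1)$. The four forms $x_j-x_1$ are a basis of the dual of $\R^4$, because the $x_j$ determine $p$ and satisfy $x_1-x_2+x_3-x_4+x_5=0$. Hence the six matrices $B_{jk}$ are a basis of $\mathfrak b$.

The span $[\mathfrak b,\mathfrak b]$ of the commutators lies in $\mathfrak{sp}(\omega)$, and it is an ideal since $[\mathfrak{sp}(\omega),\mathfrak b]\subset\mathfrak b$. It is non-zero: in a symplectic basis, $\mathfrak b$ contains $\operatorname{diag}(N,N^T)$ for every $2\times2$ matrix $N$. As $\mathfrak{sp}(\omega)$ is simple, $[\mathfrak b,\mathfrak b]=\mathfrak{sp}(\omega)$. The linear parts of the $V_{jk}$ and of their brackets therefore span $\mathfrak u$.

By Witt's theorem, the unitary group of $Q$ is transitive on each level set of $Q$ in $\C^4\setminus\{0\}$. So $\mathfrak u\cdot p$ has dimension $7$ for every $p\neq0$. If $E$ is one of our fields or brackets, then $E(rp)/r$ converges to its linear part as $r\to0$, uniformly on the sphere $|p|=1$. By compactness, these fields span a space of dimension at least $7$ at every small $p\ne0$. They are tangent to $Y\setminus\{0\}$, which has dimension $7$.
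\end{proof}

\section{Dynamics}\label{sec:dyn}

\subsection{Proof of Theorem \ref{thm:ergodic}}

Let $f$ be the indicator function of an $\M$-invariant measurable subset of $X_0$, viewed as a function on $Y$. Take a Morse neighbourhood $W$ on which $g$ is elliptic. The angle $\theta$ is analytic on the connected manifold $W\setminus\{0\}$ and tends to $\pi$ at $0$. It differs from $\pi$ at the configurations $(x_1,x_2,x_3,x_3,x_2,x_1)$ with $x_1=0$ and $x_2,x_3$ small and not collinear with $0$. So $\theta$ is not constant, and $\theta/\pi$ is irrational almost everywhere on $W$.

It follows that, on the flow line of almost every point of $W$, the move $\tau$ acts as an irrational rotation. Such a rotation is ergodic, so $f$ is almost everywhere constant on that flow line. By Fubini's theorem, $Vf=0$ on $W\setminus\{0\}$ in the sense of distributions.

As $f$ is invariant under $\beta_{jk}$, we also have $V_{jk}f=0$ on a punctured neighbourhood of $0$. The brackets of these fields then annihilate $f$ too. By Proposition~\ref{prop:span}, $df=0$ on $W'\setminus\{0\}$ for a smaller Morse neighbourhood $W'$. This set is connected, so $f$ is almost everywhere constant on $W'$.

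The image of $W'$ in $X_0$ is a neighbourhood of the singular class. By Theorem~\ref{thm:orbit}, its countably many translates under $\M$ cover all the non-pinched classes, and these have full measure. Hence $f$ is almost everywhere constant on $X_0$. \qed

\subsection{Proofs of Theorems \ref{thm:bowditch} and \ref{thm:goldman}}

For Theorem \ref{thm:bowditch}, we must find a non-hyperbolic essential simple closed curve for every representation whose Euler class is not $\pm2$. Consider first an elementary representation. If it fixes a point of $\overline{\HH}$, it sends the separating curves to non-hyperbolic elements. Otherwise it preserves a line, and some standard generator reverses this line and is a half-turn.

By the results quoted in Section \ref{sec:genus2}, only $X_0^+(\Gamma)$ remains. By Lemma \ref{lem:dictionary}, a class in this set comes from some $[z]\in X_0$. If $z$ is pinched, then after some moves $c_2c_1$ is sent to the identity. If not, then by Theorem \ref{thm:orbit} some moves make $g$ elliptic, and $(c_3c_2c_1)^2$ is sent to a non-hyperbolic element. This proves Theorem~\ref{thm:bowditch}.

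For Theorem \ref{thm:goldman}, it remains to see that $X_0^+(\Gamma)$ is connected and that the action on it is ergodic. The non-aligned classes form an invariant open subset of $X_0$. Sliding a pair keeps a configuration non-aligned, so each component of this subset is invariant. By Theorem \ref{thm:ergodic} there is only one component, and $\M$ acts ergodically on it. By Lemma \ref{lem:dictionary}, it maps onto $X_0^+(\Gamma)$, which is therefore connected. This map intertwines the moves with Dehn twists. It is a smooth map between $6$-manifolds, so it sends null sets to null sets. The action of $\mcg(\Sigma)$ on $X_0^+(\Gamma)$ is therefore ergodic. \qed

\end{document}
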